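\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\gP}{g_{\rm P}}
\newcommand{\gB}{g_{\rm BM}}
\newcommand{\Np}{\hat N_{\rm ph}}
\newcommand{\D}{\mathcal D}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\qed}{\hfill$\square$}

\begin{document}
\title{Ground-state entanglement spectrum for nonlocal excitation-phonon coupling:\\
an exact size law and a line of maximal entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground-state entanglement spectrum of an excitation with Peierls and breathing-mode couplings to dispersionless phonons has so far been studied numerically, on an eight-site ring with a phonon cutoff. Here it is analyzed rigorously, for rings of arbitrary even length $N\ge6$ and without a cutoff. At every coupling strength and adiabaticity ratio, all levels except the lowest one, $\xi_1$, lie above $\ln N-O(1)$, and the entropy obeys $S_E=(1-e^{-\xi_1})\ln N+O(1)$ with an explicit error bound. This law extends to any dimension and any bounded vertex function. Near the bare-excitation ground state, a mismatch $\delta$ between the two couplings gives an entropy of order $\delta^2\ln(N/\delta^2)$, but a $W$-state infidelity of order $\delta^2$ for all $N$. The model also has a line of maximal entanglement: for effective couplings with $\lambda_{\rm P}\lambda_{\rm BM}=1/2$ and $\lambda_{\rm BM}>1$, the spectrum becomes flat in the adiabatic limit, uniformly in $N$. At a fixed adiabaticity ratio, by contrast, strong coupling flattens the spectrum if and only if the Peierls coupling is negligible compared with the breathing-mode one. In particular, the previously reported saturation of the Peierls-polaron entropy at $\ln N$ does not occur.
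\end{abstract}
\maketitle

\section{Introduction}
The entanglement spectrum~\cite{LiHaldane} resolves the entanglement entropy of a bipartite state into the contributions of individual Schmidt weights. For a polaron, the natural bipartition separates the excitation from the phonons. The corresponding entropy has been computed for local coupling~\cite{Zhao,Perroni} and for nonlocal, Peierls (P) coupling~\cite{SV08}. The full spectrum for P coupling was evaluated on a six-site ring in Ref.~\cite{S20}.

The starting point of this paper is the work of Stojanovi\'c~\cite{S23} on a model with both P and breathing-mode (BM) couplings. For equal and sufficiently weak couplings, its ground state is a bare excitation, which represents a $W$ state in qubit arrays~\cite{SPRL}. Reference~\cite{S23} diagonalized the model for $N=8$ sites and at most nine phonons. It found that the lowest entanglement level follows the entropy qualitatively, that the other levels diverge at equal couplings, and that the entropy rises slowly around that point. It also found that the entropy stays below $\ln N$ in the range studied, whereas for P coupling alone it is stated to saturate at $\ln N$~\cite{S20,S23}.

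These findings leave open the actual relation between the lowest level and the entropy, the form of the divergence, the dependence on $N$, and the conditions for maximal entanglement. All four questions are addressed here analytically. Theorem~\ref{t:law} gives the relation at all couplings, and Theorem~\ref{t:sweet} gives the singularities at equal couplings. Theorem~\ref{t:line} exhibits a line of maximal entanglement. Theorems~\ref{t:class} and~\ref{t:num} show that flat spectra require such fine tuning and that the Peierls polaron never approaches one at strong coupling.

Several ingredients are known. The labeling of Schmidt states by quasimomentum appears in Refs.~\cite{S20,Boy,Khodja}. The pull-through formula and the resulting bounds on multiphonon amplitudes are standard in mathematical polaron theory~\cite{Frohlich,Moller}. So are Lang-Firsov states~\cite{LF} and the reduction to a Pekar functional at strong coupling~\cite{LT}. A cancellation between bare and phonon-mediated hopping was found perturbatively in a different, two-band model~\cite{MB}, and combined P and BM couplings were studied numerically in Ref.~\cite{dual}. To the author's knowledge, the theorems below and the size-independent inequalities \eqref{B}, \eqref{endpoint} and \eqref{filter} behind them are new.

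Section~\ref{s:model} introduces the model and Sec.~\ref{s:basic} its entanglement spectrum. Section~\ref{s:tools} states the inequalities that replace numerical diagonalization. The results are derived and discussed in Sec.~\ref{s:res} and summarized in Sec.~\ref{s:sum}. The longer derivations are given in four appendices.

\section{Model}\label{s:model}
This section defines the Hamiltonian, collects elementary ground-state bounds, and identifies two special lines in parameter space.

\subsection{Hamiltonian and its ground-state properties}
Energies are measured in units of the phonon energy $\omega_{\rm ph}$, so that $t=t_{\rm e}/\omega_{\rm ph}\ge0$ is the inverse adiabaticity ratio. The ring has an even number $N\ge6$ of sites. Let $P_n=\ket n\langle n|$, $T_n=\ket{n+1}\langle n|+{\rm H.c.}$, $T=\sum_nT_n$, $x_n=a_n+a_n^\dagger$ and $\Np=\sum_na_n^\dagger a_n$. The Hamiltonian of Ref.~\cite{S23} is
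\begin{align}
H&=-tT+\Np+H_{\rm I},\qquad H_{\rm I}=\sum_nx_nV_n,\\
V_n&=\gP(T_{n-1}-T_n)+\gB(P_{n+1}-P_{n-1}).\nonumber
\end{align}
The substitution $a_n\to-a_n$ reverses both couplings, so $\gB\ge0$ is assumed. Put $g=|\gP|+\gB$. The effective couplings are $\lambda_{\rm P}=2\gP^2/t$ and $\lambda_{\rm BM}=\gB^2/t$.

Let $\ket k=N^{-1/2}\sum_ne^{ikn}\ket n$, $\Pi_k=\ket k\langle k|$, and let $\hat k$ be the excitation quasimomentum. Acting on $\ket k$ shows that $V_n=\sum_{j=-1}^1P_{n+j}\gamma_j(\hat k)$, with
\begin{equation}\label{gam}
\gamma_{\pm1}(k)=\pm(\gB-\gP e^{\mp ik}),\quad \gamma_0(k)=-2i\gP\sin k .
\end{equation}
Hence $\av{k|V_n|k}=0$ and $\sum_nV_n^2=G(\hat k)$, where $G=\sum_j|\gamma_j|^2$ is
\begin{align}\label{G}
G(k)={}&2(\gP^2+\gB^2)-4\gP\gB\cos k\nonumber\\
&+4\gP^2\sin^2k\ \le\ 6g^2 .
\end{align}

The operator $H$ has discrete spectrum. Its eigenvectors lie in the domain of every power of $\Np$, as follows by iterating the eigenvalue equation. Throughout, $\psi$ is \emph{any} normalized ground state with a definite total quasimomentum $K$, and $E$ is its energy. Neither uniqueness nor the value of $K$ is assumed. Unlabeled averages refer to $\psi$, and $\sigma^2=\av{G(\hat k)}$.

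In any state, the Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
|\av{H_{\rm I}}|\le2\av{\Np}^{1/2}\av{G}^{1/2}.
\end{equation}
Thus $H\ge-tT-G$ and $H\ge-2t+\Np/2-12g^2$. The bare $k=0$ state shows that $E\le-2t$. It follows that
\begin{align}
t\av{2-T}&\le\sigma^2,\label{kin}\\
\Np+1&\le(2+24g^2)(H-E+1).\label{form}
\end{align}
Commuting $a_n$ through $H$ gives the pull-through formula
\begin{equation}\label{pull}
(H-E+1)\,a_n\psi=-V_n\psi .
\end{equation}
Since $H-E+1\ge1$, the quasiparticle residue $Z$, which is the zero-phonon weight of $\psi$, satisfies
\begin{equation}\label{Z}
1-Z\le\av{\Np}\le\sigma^2 .
\end{equation}
Finally, the product of a normalized excitation state $\varphi$ with the optimal phonon coherent state yields
\begin{equation}\label{pekar}
-E\ge t\av T_\varphi+\sum_n\av{V_n}_\varphi^2 .
\end{equation}

\subsection{Two special lines}
For $\gP=\gB$ one has $G(0)=0$, so the bare $k=0$ state is an exact eigenstate~\cite{SPRL}. This is the ``sweet spot'' of Ref.~\cite{S23}.

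The second line has a different origin. Through BM coupling, an excitation on site $n$ produces the displacements $\av{x_{n\pm1}}=\pm2\gB$. Through P coupling, these change the hopping amplitude on both adjacent bonds from $t$ to
\begin{equation}\label{u}
u=t-2\gP\gB .
\end{equation}
For $u=0$ the mean deformation therefore cuts the excitation off from its neighbors. Theorem~\ref{t:line} shows that, for $2|\gP|<\gB$, this configuration does govern the quantum ground state.

\section{Entanglement spectrum: Basic aspects}\label{s:basic}
The reduced density matrix $\rho_{\rm e}={\rm Tr}_{\rm ph}\ket\psi\langle\psi|$ commutes with translations~\cite{S20}. Its eigenvalues are therefore the occupations $n_k=\av{\Pi_k}$. The entanglement spectrum $\xi_1\le\dots\le\xi_N$ is the ordered list of the numbers $-\ln n_k$, and $S_E=\sum_\alpha\xi_\alpha e^{-\xi_\alpha}$.

Write $w=e^{-\xi_1}$ and $h(w)=-w\ln w-(1-w)\ln(1-w)$. The levels $\alpha\ge2$ carry total weight $1-w$, so
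\begin{equation}\label{fano}
(1-w)\,\xi_2\le S_E\le h(w)+(1-w)\ln N .
\end{equation}
The departure from a flat spectrum is measured by the trace distance between $\rho_{\rm e}$ and the maximally mixed state,
\begin{equation}
\D=\frac12\sum_\alpha\Big|e^{-\xi_\alpha}-\frac1N\Big| .
\end{equation}
The inequalities of Pinsker and of Fannes and Audenaert~\cite{Aud} give
\begin{equation}\label{pinsker}
2\D^2\le\ln N-S_E\le\D\ln N+h(\D).
\end{equation}
Because $T=2\cos\hat k$ is traceless, one also has $|\av T|\le4\D$.

\section{Inequalities in the untruncated Hilbert space}\label{s:tools}
Three estimates are needed, and their constants do not depend on $N$. They are proved in Appendices~\ref{a:1}--\ref{a:3}.

The zero-phonon part of $\psi$ has excitation quasimomentum $K$. Hence $n_k=Z\delta_{kK}+f_k/N$ with $f_k\ge0$. The first estimate says that the phonon-dressed part cannot concentrate on any quasimomentum.

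\begin{lemma}\label{l:1}
For every $k$,
\begin{equation}\label{B}
f_k\le B\equiv350\,(1+t+g^2)\,\sigma^2 .
\end{equation}
Moreover, consider any single-band model on a periodic lattice of $N$ sites, in any dimension, with one branch of Einstein phonons and a linear coupling whose vertex function obeys $|\gamma(k,q)|\le\bar\gamma$. In such a model $f_k\le e^{\bar\gamma^2}-1$.
\end{lemma}

The second estimate concerns the end points of the segment $u=0$, $2|\gP|\le\gB$. It shows that the Lang-Firsov energy $-2\gB^2$ is exact there up to $5/2$ phonon quanta, at every coupling strength.

\begin{lemma}\label{l:2}
Let $H_\pm$ be the Hamiltonian with $\gP=\pm\gB/2$ and $t=\pm\gB^2$. Then
\begin{equation}\label{endpoint}
H_\pm\ge-2\gB^2-\tfrac52 .
\end{equation}
\end{lemma}

The third estimate is a set of linear constraints on the Schmidt weights.

\begin{lemma}\label{l:3}
Let $C$ be a convolution operator on the excitation space whose kernel is supported on $\ell\le N$ consecutive sites. Then
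\begin{equation}\label{filter}
\Big\langle C^\dagger C\Big(-tT-E-\frac{\ell+2}2\Big)\Big\rangle\le\sum_n\|CV_n\psi\|^2 .
\end{equation}
\end{lemma}

\section{Results and Discussion}\label{s:res}
The general relation between spectrum and entropy is derived first. The two special lines and the strong-coupling limit follow.

\subsection{The lowest level and the entropy}
\begin{theorem}\label{t:law}
For all $t$, $\gP$, $\gB$ and $N$,
\begin{gather}
Z\le e^{-\xi_1}\le Z+B/N,\qquad \xi_2\ge\ln(N/B),\label{gap}\\
\big|S_E-(1-e^{-\xi_1})\ln N\big|\le8+2\ln(1+t+g^2).\label{law}
\end{gather}
For the general models of Lemma~\ref{l:1}, Eq.~\eqref{gap} holds with $B=e^{\bar\gamma^2}-1$, and Eq.~\eqref{law} holds with right-hand side $\max(\ln2,\bar\gamma^2)$.
\end{theorem}

\emph{Proof.} By Lemma~\ref{l:1}, $Z\le n_K\le Z+B/N$, and the other $N-1$ occupations are at most $B/N$. This gives Eq.~\eqref{gap}. Equation~\eqref{fano} then places $S_E-(1-w)\ln N$ between $-\max(0,\ln B)$ and $\ln2$. Finally, $B\le2100(1+t+g^2)^2$ by Eq.~\eqref{G}, and $\ln2100<8$. \qed

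This is the quantitative form of the resemblance between $\xi_1$ and $S_E$ observed in Refs.~\cite{S20,S23}. In a large system, $S_E/\ln N$ is the same increasing function of $\xi_1$ for all parameters, on both sides of every level crossing. At most one level stays finite as $N\to\infty$, and its weight is the quasiparticle residue. Whenever $Z$ stays bounded away from zero, the entanglement gap $\xi_2-\xi_1$ grows at least as fast as $\ln N-O(1)$.

\subsection{Vicinity of equal coupling strengths}
\begin{theorem}\label{t:sweet}
Let $t>0$, $\delta=\gP-\gB$ and $\eta=1-(2|\gP|\gB+4\gP^2)/t$. If $0<\delta^2\le\eta/4$, then for every $N$
\begin{equation}\label{sweet}
\frac{\eta\,\delta^2}{8(1+4t)^2}\le1-e^{-\xi_1}\le1-Z\le\frac{2\delta^2}\eta .
\end{equation}
For fixed $t$ and $\gB$ with $6\gB^2<t$, as $\delta\to0$ and uniformly in $N$,
\begin{align}
\xi_2&=\ln(N/\delta^2)+O(1),\label{xi2}\\
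S_E&=(1-e^{-\xi_1})\big[\ln(N/\delta^2)+O(1)\big].\label{Ssweet}
\end{align}
\end{theorem}

\emph{Proof.} Since $\sin^2k\le2-2\cos k$, Eq.~\eqref{G} gives $G\le2\delta^2+(1-\eta)\,t\,(2-T)$. With Eq.~\eqref{kin} this implies $\sigma^2\le2\delta^2/\eta\le1/2$. Equation~\eqref{Z} now gives the upper bounds in Eq.~\eqref{sweet}. It also gives $Z\ge1/2$, so that $w=n_K$.

Let $\Omega_k$ be the bare state of quasimomentum $k$. The vector $H_{\rm I}\Omega_k$ contains exactly one phonon, has squared norm $G(k)$, and is annihilated by $\Pi_k$. The trial state $\Omega_0-sH_{\rm I}\Omega_0$ with $s=1/(1+4t)$ gives
\[
E+2t\le-\frac{2s\delta^2}{1+2s^2\delta^2}\le-s\delta^2 .
\]
The relation $\av{\Omega_K|H-E|\psi}=0$ gives
\[
Z\,(E+2t\cos K)^2\le G(K)\,(1-n_K).
\]
Here $E+2t\cos K\le-s\delta^2$ and $ZG(K)\le\sigma^2$. Hence $1-w\ge Z^2s^2\delta^4/\sigma^2$, which proves the lower bound in Eq.~\eqref{sweet}.

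Next, $(1-w)/N\le e^{-\xi_2}\le B/N$ with $B=O(\delta^2)$, which is Eq.~\eqref{xi2}. Equation~\eqref{Ssweet} follows from Eq.~\eqref{fano} and $-w\ln w\le1-w$. \qed

The condition $6\gB^2<t$ covers $\omega_{\rm ph}/t_{\rm e}<8/3$ for $\gB=0.25$ and $\omega_{\rm ph}/t_{\rm e}<25/24$ for $\gB=0.4$, the two values used in Ref.~\cite{S23}. In this range $\xi_1$ vanishes quadratically in $\delta$, $\xi_2$ diverges logarithmically, and the higher levels diverge at least as fast.

In a qubit array, $\ket K$ is a $W$ state with phase twist $K$, and Eq.~\eqref{kin} shows that $K=O(\delta)$. The fidelity of $\rho_{\rm e}$ with this state is exactly $e^{-\xi_1}$. It is at least $1-2\delta^2/\eta$ for any number of qubits, whereas $S_E$ diverges with $N$ at fixed $\delta\ne0$. Thus $\xi_1$ is a size-independent measure of the bosonic contamination of the $W$ state, and $S_E$ is not.

\subsection{A line of maximal entanglement}
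\begin{theorem}\label{t:line}
Let $2|\gP|<\gB$, put $\Lambda=\gB(\gB-2|\gP|)$, and define $u$ by Eq.~\eqref{u}. Then for every $N$
\begin{gather}
\D\le\sqrt{5/\Lambda}+8|u|/\Lambda,\label{Dup}\\
4|u|\,\D\ge\sqrt{4\gB^4+2u^2}-2\gB^2-\tfrac52 .\label{Dlow}
\end{gather}
\end{theorem}

\emph{Proof.} For $t=\gP=0$ the Hamiltonian is $\tilde N-2\gB^2$, where $\tilde N=\sum_n\tilde a_n^\dagger\tilde a_n$ and $\tilde a_n=a_n+\gB(P_{n+1}-P_{n-1})$. Put $\kappa=1-2|\gP|/\gB\in(0,1]$. Since $H$ is affine in $t$ and $\gP$,
\[
H=\kappa(\tilde N-2\gB^2)+(1-\kappa)H_\pm-uT,
\]
with the sign equal to that of $\gP$. Lemma~\ref{l:2} gives
\begin{equation}\label{Elow}
E+2\gB^2\ge\kappa\av{\tilde N}-\tfrac52(1-\kappa)-4|u|\D .
\end{equation}

For an upper bound on $E$, take the coherent state with $\av{a_{\pm1}}=\pm\gB$, whose phonon energy is $2\gB^2$. In this state the sites $-1,0,1$ have energies $0,-4\gB^2,0$ and are joined by the matrix element $-u$. Diagonalizing this three-site problem gives $E\le-(4\gB^4+2u^2)^{1/2}$. Together with Eq.~\eqref{Elow}, this proves Eq.~\eqref{Dlow} and also
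\begin{equation}\label{Nt}
\kappa\av{\tilde N}\le\tfrac52(1-\kappa)+4|u|\D .
\end{equation}

It remains to show that a small $\av{\tilde N}$ allows the position of the excitation to be read off from the phonons. Let $Q_n$ project onto the Fock states in which both occupation numbers $m_{n\pm1}$ exceed those of all other sites. These projectors are mutually orthogonal, and $Q=\sum_nP_n\otimes Q_n$ commutes with translations. The reduced density matrix of $Q\psi$ is therefore diagonal in position and translation invariant, hence proportional to the identity. The trace distance between $\psi$ and the normalized vector $Q\psi$ is $\av{1-Q}^{1/2}$, and a partial trace cannot increase it. Thus $\D^2\le\av{1-Q}$, which also holds trivially if $Q\psi=0$.

For one mode with number operator $m$, one has $\pm(a+a^\dagger)\le\sqrt m+\sqrt{m+1}\le2y$, where $y=\sqrt{m+1/2}$. On the range of $P_n$ this gives
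\[
\tilde N+1\ge\sum_{\pm}(y_{n\pm1}-\gB)^2+\sum_{l\ne n\pm1}m_l .
\]
The right-hand side is nonnegative and diagonal in the Fock basis. Outside the range of $Q_n$, some $m_l$ is at least $y^2-1/2$, where $y$ is one of $y_{n\pm1}$. There the right-hand side is at least $(y-\gB)^2+y^2-1/2\ge(\gB^2-1)/2$. Hence $\gB^2(1-Q)\le2\tilde N+3$. With Eq.~\eqref{Nt} this gives $\Lambda\D^2\le5+8|u|\D$, which implies Eq.~\eqref{Dup}. \qed

For $\gP>0$, the conditions $u=0$ and $2\gP<\gB$ read
\begin{equation}\label{hyper}
\lambda_{\rm P}\lambda_{\rm BM}=\tfrac12,\qquad\lambda_{\rm BM}>1 .
\end{equation}
On this line Eqs.~\eqref{Dup} and~\eqref{Nt} become
\begin{equation}
\D^2\le\frac{5\,\omega_{\rm ph}/t_{\rm e}}{\lambda_{\rm BM}-1},\qquad
\av{\tilde N}\le\frac{5/2}{\lambda_{\rm BM}-1}.
\end{equation}
The ground state thus stays within a bounded number of phonons of the Lang-Firsov states, even deep in the adiabatic regime. By Eq.~\eqref{pinsker}, $S_E/\ln N\to1$ uniformly in $N$ as $\omega_{\rm ph}/t_{\rm e}\to0$, and $S_E\to\ln N$ for each $N$. The model therefore has a line of vanishing entanglement and a line of maximal entanglement, both produced by interference of the two couplings.

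\subsection{Strong-coupling limit}
Consider any sequence of systems with $g\to\infty$ and
\begin{equation}\label{seq}
\gP/g\to p,\qquad \gB/g\to b,\qquad t/g^2\to\tau<\infty ,
\end{equation}
so that $|p|+b=1$. The size $N$ may vary arbitrarily along the sequence. A fixed adiabaticity ratio corresponds to $\tau=0$. (If $t/g^2\to\infty$, Eq.~\eqref{kin} gives $\av T\to2$, so the spectrum is not flat.)

\begin{theorem}\label{t:class}
Along the sequence \eqref{seq} the following statements hold.

(a) Let $|p|<b/2$. Then $\D\to0$ if $\tau=2pb$, and $\liminf\D>0$ otherwise.

(b) Let $|p|\ge b/2$. Then $\liminf\D>0$, except possibly when
\begin{equation}\label{window}
\frac b2\le p<\frac{5b}6,\qquad 2pb-p^2\le\tau\le\frac{(b+p)^2}2 .
\end{equation}

(c) For given sequences of $N$, $\gP$ and $\gB$, there is at most one value of $\tau$ for which $\D\to0$ is possible.

In particular, at a fixed adiabaticity ratio, $\D\to0$ if and only if $p=0$. For $p\ne0$ one then has $\liminf(\ln N-S_E)>0$.
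\end{theorem}

\emph{Proof.} Part (a) follows from Theorem~\ref{t:line}.

For (b), suppose that $\D\to0$ along a subsequence. Since $E=O(g^2)$, one may also assume that $-E/g^2\to\Phi$. Fix an integer $L\ge2$ and let $\ell=\min(L,N)$. Apply Lemma~\ref{l:3} with
\[
C=\ell^{-1/2}\sum_{j=0}^{\ell-1}(\pm e^{i\hat k})^j .
\]
Write $C^\dagger C=A(\hat k)$, so that $0\le A\le L$, and denote the mean over $k$ by a bar. Then $\overline A=1$, $\overline{A\cos k}=\pm1+O(1/L)$ and $\overline{A\sin^2k}=O(1/L)$. The errors vanish when $\ell=N$, because $N$ is even.

Both sides of Eq.~\eqref{filter} are averages of translation-invariant excitation operators of norm $O(Lg^2)$. Replacing $\rho_{\rm e}$ by $1/N$ therefore changes them by $o(g^2)$. After this replacement, the right-hand side is $N^{-1}\sum_n{\rm Tr}(AV_n^2)=\overline{AG}$. Dividing by $g^2$, taking the limit, and then letting $L\to\infty$ gives
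\begin{equation}\label{two}
\Phi\le2\tau+2(b-p)^2,\qquad \Phi\le-2\tau+2(b+p)^2 .
\end{equation}

Lower bounds on $\Phi$ come from Eq.~\eqref{pekar}. The uniform state gives $\Phi\ge2\tau$, and a single-site state gives $\Phi\ge2b^2$. The four-site state $\varphi=(1,2,-2,-1)/\sqrt{10}$ has $\av T_\varphi=0$. Its nonzero values of $\av{V_n}_\varphi$ are
\[
\pm\frac{\gB}{10},\qquad\pm\frac{4(\gB-\gP)}{10},\qquad\pm\frac{3\gB+12\gP}{10}.
\]
Using $(-1)^n\varphi_n$ instead when $\gP<0$, one finds
\begin{equation}\label{four}
\Phi\ge(13b^2+20|p|b+80p^2)/25 .
\end{equation}

If $p<0$, Eq.~\eqref{two} gives $\Phi\le2(b-|p|)^2$. This contradicts $\Phi\ge\max(2b^2,16p^2/5)$. If $p>0$, adding the inequalities \eqref{two} gives $\Phi\le2b^2+2p^2$. With Eq.~\eqref{four} this means $30p^2+20pb-37b^2\le0$, which forces $p<5b/6$. The bounds on $\tau$ in Eq.~\eqref{window} follow from Eq.~\eqref{two} combined with $\Phi\ge2b^2$ and $\Phi\ge2\tau$.

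For (c), suppose that the spectra become flat for two sequences $t,t'$ with $\tau\ne\tau'$, and mark the second system by primes. Then $\av T\to0$ and $\av{T^2}\to2$ in both ground states. Using each ground state as a trial state for the other Hamiltonian gives $E'-E=o(g^2)$ and $\av{\psi|H'-E'|\psi}=o(g^2)$. Equations~\eqref{CS} and~\eqref{Z} give $\av{T\psi|H'-E'|T\psi}=O(g^2)$. The Cauchy-Schwarz inequality for $H'-E'\ge0$ then yields $\av{T\psi|H'-E'|\psi}=o(g^2)$. But this matrix element equals
\[
(E-E')\av T-(t'-t)\av{T^2}=-2(\tau'-\tau)g^2+o(g^2),
\]
which is a contradiction.

The last assertion follows from (a), (b) and Eq.~\eqref{pinsker}, because the region \eqref{window} has $\tau>0$. \qed

The protocol of Refs.~\cite{S20,S23} increases $\gP$ at fixed $t$ and $\gB$. For this protocol the entropy deficit has the following explicit bounds, proved in Appendix~\ref{a:4}.

\begin{theorem}\label{t:num}
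Let $\gP\to\infty$ at fixed $t$, $\gB$ and $N$. For $N=6$, $\limsup S_E\le\ln6-0.02$. For $N=8,12,16,\dots$,
\begin{equation}
\limsup S_E\le\ln N-0.09 .
\end{equation}
\end{theorem}

The failure to reach $\ln8$ seen in Ref.~\cite{S23} therefore persists at infinite coupling. It is not caused by the BM term, since the bounds also hold for $\gB=0$. The entropy of the pure Peierls polaron can be close to $\ln N$, as found in Ref.~\cite{SV08}, but it does not saturate at that value.

\section{Summary and Conclusions}\label{s:sum}
The ground-state entanglement spectrum of the model with P and BM couplings was studied without truncating the phonon space, for arbitrarily long rings. The lowest level determines the entropy up to a size-independent error, through a law that holds for a broad class of lattice polarons. The singularities at equal couplings were obtained with matching upper and lower bounds, and the $W$-state fidelity was shown to obey a size-independent lower bound. Maximal entanglement is approached on the line \eqref{hyper}. It is never approached at a fixed adiabaticity ratio when the P coupling is a finite fraction of a growing total coupling.

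Two questions remain open. Inside the bounded region \eqref{window}, Theorem~\ref{t:class} allows at most one exceptional $\tau$ for given sequences of sizes and couplings, and it does not decide whether one exists. Also, the condition $6\gB^2<t$ in Theorem~\ref{t:sweet} is only sufficient, and it need not cover the whole range in which the bare excitation is the ground state. The numerical constants have not been optimized.

\appendix
\section{Bound on the dressed momentum distribution}\label{a:1}
This appendix proves Lemma~\ref{l:1}. For an allowed quasimomentum $q$, define $a_q=N^{-1/2}\sum_ne^{-iqn}a_n$, $U_q=\sum_ne^{iqn}P_n$, and
\[
\chi_q=\sqrt N\,U_qa_q\psi,\qquad Y_q=(\Np+1)^{-1/2}\chi_q .
\]
The projector onto states with at least one phonon is $\sum_qa_q^\dagger(\Np+1)^{-1}a_q$, and $U_q\Pi_k=\Pi_{k+q}U_q$. Therefore
\begin{equation}\label{fk}
f_k=\sum_q\|\Pi_{k+q}Y_q\|^2,\qquad\frac1N\sum_q\|Y_q\|^2=1-Z .
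\end{equation}
If $Y_q$ were independent of $q$, the first sum would equal $1-Z$. The task is thus to bound the variation of $\chi_q$ with $q$.

By Eqs.~\eqref{gam} and~\eqref{pull},
\begin{equation}\label{pullq}
(H_q-E+1)\chi_q=-\Gamma_q\psi ,
\end{equation}
where $H_q=U_qHU_q^\dagger\ge E$ and $\Gamma_q=\sum_je^{iqj}\gamma_j(\hat k)$. One has $\|\Gamma_q\psi\|\le\sqrt3\,\sigma$. Since Eq.~\eqref{form} also holds for $H_q$,
\[
\|\chi_q\|^2\le3\sigma^2,\quad\|(\Np+1)^{1/2}\chi_q\|^2\le3(2+24g^2)\sigma^2 .
\]
The $q$-dependent part of $H_q$ is $e^{iq}J+e^{-iq}J^\dagger$, with
\[
J=\sum_n\ket{n+1}\langle n|\,[-t+\gP(x_{n+1}-x_n)] .
\]
Each difference $x_{n+1}-x_n$ is $\sqrt2$ times the displacement of a single normalized mode. Hence both $\|J\phi\|$ and $\|J^\dagger\phi\|$ are at most $t\|\phi\|+2\sqrt2\,g\|(\Np+1)^{1/2}\phi\|$.

Let $q'=q+2\pi/N$. Subtracting Eq.~\eqref{pullq} at $q$ and $q'$ gives
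\begin{align*}
\|\chi_{q'}-\chi_q\|&\le\|(\Gamma_{q'}-\Gamma_q)\psi\|+\|(H_{q'}-H_q)\chi_q\|\\
&\le\frac{2\pi}N\,\sigma\,(\sqrt2+2\sqrt3\,t+8\sqrt3\,g+48g^2).
\end{align*}
This is at most $2\pi R/N$, where $R=55(1+t+g^2)\sigma$. The same bound holds for $\|Y_{q'}-Y_q\|$.

Equation~\eqref{fk} implies $f_k\le\sum_{k'}\max_q\|\Pi_{k'}Y_q\|^2$. The maximum of a periodic sequence is at most its mean plus half its total variation. Moreover,
\begin{multline*}
\sum_{k'}\big|\,\|\Pi_{k'}Y_{q'}\|^2-\|\Pi_{k'}Y_q\|^2\big|\\
\le\|Y_{q'}-Y_q\|\,(\|Y_{q'}\|+\|Y_q\|).
\end{multline*}
Consequently,
\[
f_k\le1-Z+\frac{2\pi R}N\sum_q\|Y_q\|\le1-Z+2\pi R\sqrt{1-Z}.
\]
Since $1-Z\le\sigma^2$ and $1+110\pi<350$, this proves Eq.~\eqref{B}.

In the general model, $[a_q,H]=a_q+N^{-1/2}\tilde V_q$, where $\tilde V_q$ acts on the excitation only and $\|\tilde V_q\|\le\bar\gamma$. Hence
\[
(H-E+m)\prod_{i=1}^ma_{q_i}\psi=-\frac1{\sqrt N}\sum_{j=1}^m\tilde V_{q_j}\prod_{i\ne j}a_{q_i}\psi .
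\]
By induction, $\|a_{q_1}\cdots a_{q_m}\psi\|\le(\bar\gamma/\sqrt N)^m$. The $m$-phonon contribution to $n_k$ is
\[
\frac1{m!}\sum_{q_1,\dots,q_m}|\av{\Omega_k|a_{q_1}\cdots a_{q_m}|\psi}|^2 .
\]
Momentum conservation leaves at most $N^{m-1}$ nonzero terms, so this is at most $\bar\gamma^{2m}/(m!\,N)$. Summing over $m\ge1$ gives $f_k\le e^{\bar\gamma^2}-1$.

\section{Energy bound at the end of the line}\label{a:2}
This appendix proves Lemma~\ref{l:2}. It uses the following inequality for numbers $z_n\ge0$ on the ring, which is an instance of the copositivity criterion of Hoffman and Pereira~\cite{HP}:
\begin{equation}\label{cop}
\sum_n(z_n^2-2z_nz_{n+1}+2z_nz_{n+2})\ge0 .
\end{equation}
For a direct proof, write the left-hand side as $z^{\rm T}Mz$ with $M$ symmetric, and let $e$ be the indicator vector of two adjacent sites. Then $e^{\rm T}Me=0$ and $Me$ has nonnegative entries. Replacing $z$ by $z-se\ge0$ with $s>0$ therefore cannot increase the form. After finitely many such steps no two adjacent entries are both positive, and the form is then nonnegative.

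The operators $H_\pm$ are related by $\ket n\to(-1)^n\ket n$, so it suffices to treat $H_+$. Work in the representation in which all $x_n$ are diagonal. Let $\phi_n$ be the components of a wave function at a fixed configuration $x$, and put $D_n=\phi_{n+1}-\phi_n$. For $\gP=\gB/2$,
\[
\phi^\dagger V_n\phi=\gB\,{\rm Re}\,(D_n^*\phi_{n+1}+D_{n-1}^*\phi_{n-1}).
\]
With $r_n=x_n\phi_{n+1}+x_{n+1}\phi_n$, completing the square gives
\begin{multline*}
\phi^\dagger[\gB^2(2-T)+H_{\rm I}]\phi\\
=\sum_n\big(\gB^2|D_n|^2+\gB{\rm Re}\,D_n^*r_n\big)\ge-\frac14\sum_n|r_n|^2 .
\end{multline*}
Put $z_n=|x_n\phi_n|$. Then
\[
\sum_n|r_n|^2\le\sum_n|\phi_n|^2(x_{n-1}^2+x_{n+1}^2)+2\sum_nz_nz_{n+1}.
\]
Apply Eq.~\eqref{cop} to the last sum, and then use $2z_nz_{n+2}\le x_n^2|\phi_{n+2}|^2+x_{n+2}^2|\phi_n|^2$. The result is $\sum_n|r_n|^2\le\sum_n|\phi_n|^2\sum_{|j|\le2}x_{n+j}^2$. Hence
\[
H_++2\gB^2\ge\sum_nP_n\Big(\Np-\frac14\sum_{|j|\le2}x_{n+j}^2\Big).
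\]
Each term involves five distinct modes, and $a_l^\dagger a_l\ge x_l^2/4-1/2$ for each mode. The right-hand side is therefore at least $-5/2$.

\section{Constraints on the Schmidt weights}\label{a:3}
This appendix proves Lemma~\ref{l:3}. Let $\phi=C\psi$. Let $\phi_m$ and $\zeta_{mn}$ be the phonon vectors that form the site-$m$ components of $\phi$ and $CV_n\psi$. The operator $C$ commutes with $T$ and with all phonon operators. Thus ${\rm Re}\av{\phi|C(H-E)|\psi}=0$ reads
\begin{multline*}
0=\av{\phi|{-tT}-E|\phi}\\
+\sum_{m,n}\big[\av{\phi_m|a_n^\dagger a_n|\phi_m}+{\rm Re}\av{x_n\phi_m|\zeta_{mn}}\big].
\end{multline*}
The range of $V_n$ lies on the sites $n-1,n,n+1$. For a given $m$, therefore, $\zeta_{mn}\ne0$ for at most $\ell+2$ values of $n$. For these values, $a_n^\dagger a_n\ge x_n^2/4-1/2$ and completion of the square bound the bracket below by $-\|\phi_m\|^2/2-\|\zeta_{mn}\|^2$. For all other $n$ the bracket is nonnegative. Summation gives Eq.~\eqref{filter}.

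\section{Entropy deficit at strong Peierls coupling}\label{a:4}
This appendix proves Theorem~\ref{t:num}. The four-site state used for Eq.~\eqref{four} gives $-E\ge16\gP^2/5$.

For $N=6$, apply Lemma~\ref{l:3} with $C=\Pi_0$ and $C=\Pi_\pi$. By Eq.~\eqref{gam}, the right-hand side is $(4\gP^2/N)\av{\sin^2\hat k}+O(\gP)$ in both cases. With $\nu=n_0+n_\pi$ one has $\av{\sin^2\hat k}=3(1-\nu)/4$. Adding the two inequalities gives $16\nu/5\le1-\nu+o(1)$. Thus $\limsup\nu\le5/21$, whereas a flat spectrum has $\nu=1/3$. Maximizing the entropy under this constraint gives
\[
\liminf(\ln6-S_E)\ge\tfrac5{21}\ln\tfrac57+\tfrac{16}{21}\ln\tfrac87>0.02 .
\]

Now let $N\ge8$ be a multiple of four. For normalized $\varphi$, define $c(\varphi)=\av{\cos2\hat k}_\varphi$ and
\[
F(\varphi)=\sum_n\big[2\,{\rm Re}\,\varphi_n^*(\varphi_{n-1}-\varphi_{n+1})\big]^2 .
\]
Its maximum satisfies $F_{\max}\ge16/5$. Using $\Np\ge\sum_nx_n^2/4-N/2$ and completing the square at each $x$ gives, for $\mu>0$,
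\[
H-\mu\gP^2\cos2\hat k\ge-\gP^2\max_\varphi(F+\mu c)-O(\gP).
\]
Equation~\eqref{pekar} gives $E\le-\gP^2F_{\max}+O(\gP)$. Take the average in $\psi$, let $\gP\to\infty$, and then let $\mu\to0$. By compactness, $\limsup\av{\cos2\hat k}$ is at most the largest value of $c$ among the maximizers of $F$.

Let $\varphi$ be a maximizer and $y_n=|\varphi_n|$. Then
\[
F(\varphi)\le F_+(y)\equiv4\sum_ny_n^2(y_{n-1}+y_{n+1})^2 .
\]
For any $y\ge0$, the periodic sign pattern $++--$ gives equality. Hence $y$ maximizes $F_+$, and equality holds term by term.

The vector $y$ has no zeros. Otherwise $y_n=0<y_{n+1}$ for some $n$. If $y_{n+2}>0$, raising $y_n$ increases $F_+$ to first order and changes the norm only to second order. If $y_{n+2}=0$, then $F_+$ does not depend on $y_{n+1}$, and removing that entry and renormalizing increases $F_+$. Both cases contradict maximality.

Termwise equality now forces $\varphi_{n-1}$ and $\varphi_{n+1}$ to have opposite phases, so $c=-\sum_ny_{n-1}y_{n+1}$. The function $F_+$ is homogeneous of degree two in each sublattice separately, so each sublattice carries weight $1/2$ at a maximum. Therefore
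\[
\tfrac{16}5\le8\sum_ny_n^2y_{n+1}^2+8\sum_ny_n^2y_{n-1}y_{n+1}\le2+4|c| ,
\]
and $\limsup\av{\cos2\hat k}\le-0.3$.

On the allowed momenta, $\cos2k$ is symmetrically distributed in $[-1,1]$ with mean square $1/2$. This implies $\overline{e^{-s\cos2k}}\le(1+\cosh s)/2\le e^{s^2/4}$. The Gibbs variational inequality then gives $\ln N-S_E\ge-s\av{\cos2\hat k}-s^2/4$. The choice $s=0.6$ yields $\liminf(\ln N-S_E)\ge0.09$.

\end{document}
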